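\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eop}{\bigstar}
\newcommand{\cf}{{\rm cf}}
\newcommand{\ded}{{\rm ded}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\QQ}{{\cal Q}}

\newenvironment{proof}{\noindent{\bf Proof.}}{\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\title{Finite Power Sets and Shelah's Two-Cardinal Transfer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a first order sentence has, for every large $m$, a model of size $2^m$ in which a distinguished predicate has size $m$. Must it have, for an infinite cardinal $\mu$, a model of size $2^\mu$ in which the predicate has size $\mu$? This is the power set case of Shelah's problem of two-cardinal transfer from finite models. The answer is known to be positive for $\mu=\aleph_0$, and for all $\mu$ under GCH. We prove that it is independent of ZFC, already for $\mu=\aleph_1$.

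We give one sentence which has all the required finite models, and whose infinite models obey a restriction, provable in ZFC, in terms of the number $\ded(\mu)$ of Dedekind cuts. The finite models come from a random dissection of a square. It follows that in Mitchell's extension by Cohen reals, finite models whose gap is superpolynomial and at most exponential transfer to a pair $(\lambda,\mu)$ exactly when $\lambda\le\ded(\mu)$.

As an application, it is consistent that in every model of Peano arithmetic, if $a$ has $\aleph_1$ predecessors then $2^a$ has fewer than $2^{\aleph_1}$.
\end{abstract}

\section{Introduction}\label{intro}
In 1972 Saharon Shelah \cite{Sh18} proposed the study of two-cardinal transfer theorems whose hypothesis concerns finite models. Recall that a structure with a distinguished unary predicate $U$ is a $(\lambda,\mu)$-model if it has $\lambda$ elements, of which $\mu$ are in $U$. The classical theorems of Vaught and Chang, see \cite{CK}, pass from one pair of infinite cardinals to another. In Shelah's version we are told that a theory has $(n_i,m_i)$-models for a sequence of pairs of natural numbers, and we ask which infinite pairs are guaranteed by the rate at which $n_i$ outgrows $m_i$. He returned to the subject in \S1 of his list of open problems \cite{Sh702}.

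The two ends of the scale are easy. If $n_i$ is bounded by a polynomial in $m_i$, a sentence can map a power of $U$ onto the universe, and no infinite gap survives. If $n_i$ outgrows every fixed tower of exponentials in $m_i$, then the finite Ramsey theorem supplies indiscernibles over $U$ and all pairs are obtained, as in Vaught's theorem on cardinals far apart \cite{Vaught}. Between the two lies the gap of a set and its power set, which has an obvious meaning for both finite and infinite cardinals. In the notation of Definition \ref{transfer} below, it leads to the following.

\medskip

{\bf The power set case of Shelah's problem}: Is it true that for every infinite cardinal $\mu$ we have
$\langle (2^m,m):\,2\le m<\omega\rangle\to(2^\mu,\mu)$?

\medskip

What is known comes from the tree indiscernibles which Shelah \cite{Sh37}, \cite{Sh49} used to prove $(\aleph_\omega,\aleph_0)\to(2^{\aleph_0},\aleph_0)$. They turn any superpolynomial gap into a $(\lambda,\mu)$-model, provided that there is a tree with $\mu$ nodes and $\lambda$ branches. For models of arithmetic and countable $\mu$, a result of this kind was proved by Paris and Mills \cite{ParisMills}. So the answer is positive whenever $2^{<\mu}=\mu$.

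The method stops at $\ded(\mu)$, the supremum of the numbers of cuts in linear orders of size $\mu$, and Mitchell \cite{Mitchell} showed that $\ded(\mu)<2^\mu$ is consistent. For transfer between infinite pairs, his model gives a counterexample at once, namely the sentence saying that $U$ is dense in a linear order. This says nothing about transfer from finite models, because a set which meets every non-trivial closed interval of a finite linear order contains about half of its points. So it could still be hoped that finite power sets have enough combinatorial strength to reach $2^\mu$.

We show that they do not. We weaken density to a property of a family of linear orders, called a separating system. A set of size $2^m$ carries a separating system with only polynomially many indices (Theorem \ref{finitesystems}). On the other hand, an infinite separating system on $\lambda$ points with $\mu<\lambda$ indices produces $\lambda$ eventually different functions from $\mu^+$ to $\ded(\mu)$ (Theorem \ref{zfcbound}). In Mitchell's model there cannot be $2^{\aleph_1}$ such functions for $\mu=\aleph_1$. Hence the problem above is independent of ZFC (Corollary \ref{independence}).

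In fact, in that model we determine the transfer relation completely, for all infinite pairs and all gaps which are superpolynomial and at most exponential: it holds exactly up to $\ded(\mu)$ (Theorem \ref{main}). We also obtain a restriction on the sizes of initial segments of models of arithmetic (Corollary \ref{arithmetic}).

\subsection{Organisation, background and notation}
In \S\ref{trees} we prove the known positive result, in order to have both halves of the independence in one place. Separating systems are defined in \S\ref{systems}, where we also analyse the infinite ones. The finite ones are built in \S\ref{finite}. These two sections contain the new ideas. In \S\ref{cohen} we prove two facts about Cohen extensions, by arguments of Mitchell and Baumgartner. The main results are deduced in \S\ref{results}, and \S\ref{fin} states what remains open.

The letters $\lambda,\mu,\nu,\rho,\theta$ denote infinite cardinals, and in a pair $(\lambda,\mu)$ we always assume $\mu\le\lambda$. All vocabularies are countable and contain a unary predicate $U$.

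\begin{definition}\label{transfer}
(1) A {\em gap sequence} is a sequence $S=\langle(n_i,m_i):\,i<\omega\rangle$ of pairs of natural numbers such that $2\le m_i\le n_i$ and $m_i\to\infty$. It is {\em superpolynomial} if $\log n_i/\log m_i\to\infty$. It is {\em at most exponential} if for some integer $d\ge1$ we have $n_i\le 2^{m_i^d}$ for all $i$.

{\noindent (2)} We write $S\to(\lambda,\mu)$ if a first order theory has a $(\lambda,\mu)$-model whenever each of its finite subsets has an $(n_i,m_i)$-model for infinitely many $i$.
\end{definition}

Our counterexamples will be single sentences with $(n_i,m_i)$-models for every $i$. So the results do not depend on whether one uses theories or sentences in this definition, nor on whether one asks for all $i$ or for infinitely many.

\begin{definition}\label{defded}
$\ded(\mu)$ is the supremum, over all linear orders $D$ of size $\le\mu$, of the number of initial segments of $D$.
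\end{definition}

It is classical that $\mu<\ded(\mu)\le2^\mu$ and $\ded(\aleph_0)=2^{\aleph_0}$. See \cite{ChSh} for this and for more about the function $\ded$. We shall also use the Erd\H os--Rado theorem $(2^\rho)^+\to(\rho^+)^2_\rho$ and the basic facts about Cohen forcing, for which see \cite{Jech}.

\section{Transfer along trees}\label{trees}
We make no claim of originality for this section. The method is Shelah's \cite{Sh37}, \cite{Sh49}, with a counting argument in the place of an infinite partition theorem. See also \cite{ParisMills} and \S1 of \cite{Sh702}.

\begin{definition}\label{similar}
Two tuples $(x_1,\ldots,x_l)$ and $(y_1,\ldots,y_l)$ of elements of ${}^\theta2$ are {\em similar} if there is $\alpha<\theta$ such that $x_i\rest\alpha=y_i\rest\alpha$ for all $i$, and these $l$ restrictions are pairwise distinct.
\end{definition}

\begin{theorem}[Shelah]\label{positive}
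Suppose that $S$ is a superpolynomial gap sequence and that $2^{<\theta}\le\mu\le\lambda\le2^\theta$. Then $S\to(\lambda,\mu)$.
\end{theorem}

\begin{proof}
The finite part of the argument is the following lemma.

\begin{lemma}\label{counting}
For every finite non-empty $F\subseteq{}^\theta2$ there is $C<\omega$ with the following property. Suppose that $q\ge2$, that $M$ is a finite set with $|M|>q^C$ and that $\chi$ colours the tuples from $M$ of length $\le|F|$ with $q$ colours. Then there is an injection $g:\,F\to M$ such that $\chi(g(\bar x))=\chi(g(\bar y))$ whenever $\bar x,\bar y$ are similar tuples from $F$.
\end{lemma}

\noindent{\bf Proof of the Lemma.}
Call a map $g:\,F\to M$, injective or not, {\em good} if it satisfies these equations. We show by induction on $|F|$ that there are at least $q^{-C(F)}|M|^{|F|}$ good maps, for a constant $C(F)$ depending only on $F$. This suffices, since at most $|F|^2|M|^{|F|-1}$ maps are not injective, so that we can take $C=C(F)+2|F|$.

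If $|F|=1$, every map is good. Otherwise choose distinct $x,x'\in F$ whose first point of difference $\delta$ is as large as possible, and let $F'=F\setminus\{x'\}$. If two different tuples from $F$ are similar as witnessed by $\alpha$, then $\alpha\le\delta$, since restriction to any larger ordinal is injective on $F$. Hence $x\rest\alpha=x'\rest\alpha$. So neither tuple contains both $x$ and $x'$, and replacing $x'$ by $x$ turns them into similar tuples from $F'$.

For $g_0:\,F\setminus\{x,x'\}\to M$ and $z\in M$, put $g_z=g_0\cup\{(x,z)\}$. The {\em profile} of $z$ over $g_0$ is the list of the colours $\chi(g_z(\bar w))$, where $\bar w$ ranges over the tuples from $F'$ without repetitions. There are at most $q^R$ profiles, where $R$ depends only on $F$. By the previous paragraph, if $g_z$ is good on $F'$ and $z'$ has the same profile as $z$, then $g_z\cup\{(x',z')\}$ is good on $F$. Let $N(g_0,\pi)$ be the number of $z$ with profile $\pi$ for which $g_z$ is good. By the Cauchy--Schwarz inequality, the number of good maps on $F$ is at least
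\[
\sum_{g_0,\pi}N(g_0,\pi)^2\ \ge\ \frac{\bigl(q^{-C(F')}|M|^{|F|-1}\bigr)^2}{q^R|M|^{|F|-2}}\ =\ q^{-2C(F')-R}|M|^{|F|}.
\]
$\eop_{\ref{counting}}$

\medskip

Let $T$ be a theory each finite subset of which has $(n_i,m_i)$-models for infinitely many $i$. We may assume that $T$ has Skolem functions. Fix $X\subseteq{}^\theta2$ of size $\lambda$ and add constants $a_x$ for $x\in X$ and $b_\xi$ for $\xi<\mu$. Extend $T$ to $T^\ast$ by saying that the $a_x$ are distinct, that the $b_\xi$ are distinct elements of $U$, and that
\begin{equation}\label{axioms}
U(t(\bar b,\bar a_{\bar x}))\implies t(\bar b,\bar a_{\bar x})=t(\bar b,\bar a_{\bar y})
\end{equation}
for every term $t$ in the vocabulary of $T$, every tuple $\bar b$ of the constants $b_\xi$ and all similar tuples $\bar x,\bar y$ from $X$.

A finite part of $T^\ast$ involves the constants $a_x$ for $x$ in some finite non-empty $F\subseteq X$, and at most $k$ pairs $(t,\bar b)$ in (\ref{axioms}), for some $k\ge1$. Take an $(n_i,m_i)$-model $M$ of the relevant part of $T$ with $i$ large, and interpret the finitely many relevant $b_\xi$ by distinct elements of $U$. Colour a tuple $\bar z$ from $M$ by the list of the values $t(\bar b,\bar z)$ for the pairs of the appropriate arity, replacing every value outside $U$ by one fixed symbol. For each length this needs at most $(m_i+1)^k$ colours. Since $S$ is superpolynomial, Lemma \ref{counting} applies when $i$ is large enough, and provides interpretations of the $a_x$. So $T^\ast$ is consistent.

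In a model of $T^\ast$, the Skolem hull of the constants is a model of $T$ of size $\lambda$. Each of its elements has the form $t(\bar b,\bar a_{\bar x})$ with $\bar x$ without repetitions. Choose $\alpha<\theta$ such that the entries of $\bar x$ have distinct restrictions to $\alpha$. If the element is in $U$, then by (\ref{axioms}) it is determined by $t$, $\bar b$ and these restrictions. As $2^{<\theta}\le\mu$, the hull has exactly $\mu$ elements in $U$.
$\eop_{\ref{positive}}$
\end{proof}

\section{Separating systems}\label{systems}
We now define the weakening of density announced in the introduction. Instead of one linear order there is an order $<_x$ for each point $x$. Instead of one small dense set, each further point $x'$ contributes a small set, which is required to meet only certain intervals of $<_x$.

\begin{definition}\label{defsystem}
Let $X$ and $K$ be non-empty sets. A {\em separating system on $X$ indexed by $K$} consists of a linear order $<_x$ of $X$ for each $x\in X$, and functions
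\[
c:\,X^3\to K,\qquad s:\,X^2\times K\to X,
\]
satisfying the following condition:
\begin{itemize}
\item[$(\ast)$] if $x\ne x'$, $y<_xy'$ and $c(x,y,y')=c(x',y,y')$, then there is $k\in K$ such that $y<_xs(x,x',k)\le_xy'$.
\end{itemize}
\end{definition}

\begin{example}\label{reals}
There is a separating system on the reals indexed by the rationals. Let every $<_x$ be the usual order, let $c$ be constant and let $s(x,x',k)=k$. The same works for any linear order and any dense subset of it.
\end{example}

The next theorem says that an arbitrary infinite separating system is not very far from this example. It has $\mu^+$ small suborders, almost all of which separate any two given points.

\begin{theorem}\label{zfcbound}
Suppose that there is a separating system on $X$ indexed by $K$, where $|K|\le\mu<|X|$. Then there are functions $f_y:\,\mu^+\to\ded(\mu)$, for $y\in X$, such that whenever $y\ne y'$,
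\[
|\{\alpha<\mu^+:\,f_y(\alpha)=f_{y'}(\alpha)\}|\le\mu.
\]
\end{theorem}

\begin{proof}
Choose distinct $x_\alpha\in X$ for $\alpha<\mu^+$, and write $<_\alpha$ for $<_{x_\alpha}$. Let
\[
D_\alpha=\{s(x_\alpha,x_\beta,k):\,\beta<\alpha,\ k\in K\},\qquad
I_\alpha(y)=\{z\in D_\alpha:\,z\le_\alpha y\}.
\]
Then $|D_\alpha|\le\mu$ and $I_\alpha(y)$ is an initial segment of $(D_\alpha,<_\alpha)$. For each $\alpha$ fix an injection of the set of initial segments of this order into $\ded(\mu)$, and let $f_y(\alpha)$ be the image of $I_\alpha(y)$.

Suppose that $y\ne y'$. The function
\[
\alpha\mapsto\bigl(c(x_\alpha,y,y'),\,c(x_\alpha,y',y)\bigr)
\]
has at most $\mu$ values. So for all but at most $\mu$ ordinals $\alpha<\mu^+$, its value at $\alpha$ has already been taken at some $\beta<\alpha$. Consider such $\alpha$ and $\beta$. By symmetry we may assume that $y<_\alpha y'$. By $(\ast)$, there is $k$ such that $z=s(x_\alpha,x_\beta,k)$ satisfies $y<_\alpha z\le_\alpha y'$. Then $z\in I_\alpha(y')\setminus I_\alpha(y)$, so $f_y(\alpha)\ne f_{y'}(\alpha)$.
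$\eop_{\ref{zfcbound}}$
\end{proof}

\section{Separating systems on finite sets}\label{finite}
The purpose of this section is to prove the following.

\begin{theorem}\label{finitesystems}
Let $h\ge1$ be an integer, and let $X$ and $K$ be finite sets with $1\le|X|\le2^h$ and $|K|\ge4h^3$. Then there is a separating system on $X$ indexed by $K$.
\end{theorem}

We shall read the system off a recursive partition of $X\times X$ into squares. Partitions of this kind are familiar from communication complexity, where they describe two-party protocols \cite{Yao}.

\begin{definition}\label{dissection}
Let $|X|=2^h$. A {\em square} is a set $A\times B$ where $A,B\subseteq X$ have the same non-zero size. The elements of $A$ are its {\em rows} and those of $B$ its {\em columns}.

A {\em dissection} of $X\times X$ consists of families of squares $\QQ_0,\ldots,\QQ_h$ obtained as follows. We let $\QQ_0=\{X\times X\}$. For each square $A\times B\in\QQ_j$ with $j<h$, we choose partitions $A=A_0\cup A_1$ and $B=B_0\cup B_1$ into halves of equal size, and we put the four squares $A_a\times B_b$, for $a,b<2$, into $\QQ_{j+1}$.
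\end{definition}

Each $\QQ_j$ is a partition of $X\times X$, and $\QQ_h$ consists of singletons. It is important that the halves are chosen separately for each square: two squares with the same set of rows may divide it differently. If they always divided it in the same way, some two points would be rows of $2^{h-1}$ squares of $\QQ_{h-1}$. Independent choices do much better.

\begin{lemma}\label{random}
Let $h\ge1$ and $|X|=2^h$. There is a dissection of $X\times X$ such that any two distinct points of $X$ are both rows of at most $4h^3$ of its squares, and are both columns of at most $4h^3$ of its squares.
\end{lemma}

\begin{proof}
Choose all the partitions in Definition \ref{dissection} uniformly and independently at random. Fix $x\ne x'$ and let $Z_j$ be the number of squares in $\QQ_j$ of which both are rows. So $Z_0=1$ and $Z_h=0$.

Suppose that $\QQ_0,\ldots,\QQ_j$ are given, where $j<h$, and that $x,x'$ are rows of $A\times B\in\QQ_j$. They fall into the same half of $A$ with probability
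\[
p_j=\frac{|A|/2-1}{|A|-1}<\frac12 .
\]
In that case the square contributes $2$ to $Z_{j+1}$, and otherwise it contributes $0$. These events are independent for different squares. So $Z_j$ is dominated by a critical branching process, and we apply the usual exponential moment estimate for such a process. For $t>0$,
\[
1-p_j+p_je^{2t}\le\frac{1+e^{2t}}2=e^t\cosh t\le e^{t+t^2/2},
\]
and therefore
\[
\mathbb E\bigl[e^{tZ_{j+1}}\bigr]=\mathbb E\bigl[(1-p_j+p_je^{2t})^{Z_j}\bigr]\le\mathbb E\bigl[e^{(t+t^2/2)Z_j}\bigr].
\]
For $t=1/(j+2)$ we have $t+t^2/2\le1/(j+1)$. By induction, $\mathbb E[e^{Z_j/(j+1)}]\le e$ for all $j\le h$. Markov's inequality now gives
\[
\Pr\bigl[Z_j\ge(j+1)(3h+1)\bigr]\le e^{-3h}.
\]
The same estimate holds for columns.

The number of ways to choose a pair $\{x,x'\}$, a level $j<h$ and one of the two directions is less than $h4^h$, which is less than $e^{3h}$. So there is a dissection for which none of these events occurs. In it, the total for each pair and each direction is at most
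$\sum_{j<h}(j+1)(3h+1)\le4h^3$.
$\eop_{\ref{random}}$
\end{proof}

\begin{proof} (of Theorem \ref{finitesystems})
First suppose that $|X|=2^h$, and fix a dissection as in Lemma \ref{random}. All squares below belong to this dissection.

We start with the orders. For $x,y\in X$ and $j<h$, let $A\times B$ be the square of $\QQ_j$ which contains $(x,y)$, and let $\varepsilon_j(x,y)$ be the $b<2$ for which $y\in B_b$. For $y\ne y'$ let $Q(x,y,y')$ be the smallest square containing both $(x,y)$ and $(x,y')$. It belongs to $\QQ_j$ for some $j<h$. The two points have the same first coordinate and are separated by $\QQ_{j+1}$, so $y$ and $y'$ lie in different halves of the set of columns of this square. Hence the sequences $\langle\varepsilon_i(x,y):\,i<h\rangle$ and $\langle\varepsilon_i(x,y'):\,i<h\rangle$ are different, with the first difference at $j$. We let $<_x$ compare these sequences lexicographically. This is a linear order of $X$, and by its definition:
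\begin{enumerate}[(i)]
\item if $x$ is a row of $A\times B\in\QQ_j$, where $j<h$, then every element of $B_0$ is $<_x$ every element of $B_1$,
\item if $y<_xy'$ and $Q(x,y,y')=A\times B$, then $y\in B_0$ and $y'\in B_1$.
\end{enumerate}

To define $c$, for each $y\ne y'$ label the squares of which $y$ and $y'$ are columns by distinct elements of $K$. This is possible as $|K|\ge4h^3$. Let $c(x,y,y')$ be the label of $Q(x,y,y')$.

To define $s$, for each $x\ne x'$ label the squares of which $x$ and $x'$ are rows by distinct elements of $K$. None of these squares is in $\QQ_h$. If $A\times B$ has the label $k$, let $s(x,x',k)$ be the $<_x$-least element of $B_1$. All the remaining values of $c$ and $s$ are arbitrary.

We verify $(\ast)$. Suppose that $x\ne x'$, $y<_xy'$ and $c(x,y,y')=c(x',y,y')$. Then $Q(x,y,y')$ and $Q(x',y,y')$ are the same square $A\times B$. So both $x$ and $x'$ are rows of this square, and it has a label $k$ in the labelling for $x,x'$. By (ii) we have $y\in B_0$ and $y'\in B_1$. By (i) and the definition of $s$ we obtain $y<_xs(x,x',k)\le_xy'$, as required.

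Finally, suppose that $|X|<2^h$. Take a separating system on a superset of $X$ of size $2^h$, and restrict the orders and $c$ to $X$. Replace $s(x,x',k)$ by the $<_x$-least element of $X$ which is $\ge_xs(x,x',k)$, or by any element of $X$ if there is none. This preserves $(\ast)$ for points of $X$.
$\eop_{\ref{finitesystems}}$
\end{proof}

We can now write down the sentences which will serve as counterexamples.

\begin{definition}\label{sentence}
For an integer $d\ge1$, let $\varphi_d$ be the first order sentence which says:
\begin{enumerate}
\item a ternary relation $y<_xy'$, together with $3d+2$ ternary functions (the coordinates of $c$) and a $(3d+4)$-ary function $s$, gives a separating system on the universe indexed by $U^{3d+2}$,
\item for a $(d+1)$-ary relation $E$, the map $y\mapsto\{\bar u\in U^d:\,E(\bar u,y)\}$ is injective.
\end{enumerate}
\end{definition}

\begin{corollary}\label{spectrum}
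(1) The sentence $\varphi_d$ has an $(n,m)$-model for all natural numbers $n,m$ with $2\le m\le n\le2^{m^d}$.

{\noindent (2)} If $\varphi_d$ has a $(\lambda,\mu)$-model and $\mu<\lambda$, then $\lambda\le2^\mu$ and there are $\lambda$ functions from $\mu^+$ to $\ded(\mu)$, any two of which agree on at most $\mu$ points.
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{finitesystems} with $h=m^d$, noting that $4h^3\le m^{3d+2}$. The relation $E$ exists because $n\le2^{m^d}$.

{\noindent (2)} The first conclusion follows from the second clause of $\varphi_d$, and the other from the first clause and Theorem \ref{zfcbound}.
$\eop_{\ref{spectrum}}$
\end{proof}

\section{Cuts and eventually different functions in Cohen extensions}\label{cohen}

\begin{convention}\label{model}
In this section and the next, $V$ satisfies GCH, $\nu$ is a singular cardinal of uncountable cofinality, and $G$ is generic over $V$ for the forcing of finite partial functions from $\nu$ to $2$. The main example is $\nu=\aleph_{\omega_1}$.
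\end{convention}

The forcing is ccc, so cardinals and cofinalities are preserved. The usual count of names shows that in $V[G]$ we have
\begin{equation}\label{powers}
2^\mu=\begin{cases}
\nu&\mbox{if }\mu<\cf(\nu),\\
\nu^+&\mbox{if }\cf(\nu)\le\mu<\nu,\\
\mu^+&\mbox{if }\nu\le\mu.
\end{cases}
\end{equation}
This is the model in which Mitchell separated $\ded(\mu)$ from $2^\mu$. We include a proof.

\begin{lemma}[Mitchell \cite{Mitchell}]\label{cuts}
In $V[G]$ we have $\ded(\mu)=\nu$ for every $\mu<\nu$.
\end{lemma}

\begin{proof}
Clearly $\ded(\mu)\ge\ded(\aleph_0)=\nu$. Let $D\in V[G]$ be a linear order whose universe is a subset of $\mu$. By the ccc, there is $I\subseteq\nu$ in $V$, of size $\le\mu$, such that $D$ belongs to $W=V[G\rest I]$. In $W$ we have $2^\mu=\mu^+<\nu$. Moreover, $V[G]$ is an extension of $W$ by the forcing $\mathbb Q$ of finite partial functions from $\nu\setminus I$ to $2$.

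In $V[G]$, at most $\mu^{\aleph_0}=\nu$ initial segments of $D$ have a countable (possibly finite or empty) cofinal subset. So it suffices to show that every other initial segment $C$ belongs to $W$.

Suppose not, and let $p$ in the generic filter for $\mathbb Q$ force that a name $\dot C$ for $C$ denotes an initial segment of $D$ which is not in $W$. Working in $W$, take a countable elementary submodel $N$ of a large enough $H(\chi)$ containing $\mathbb Q,p,D$ and $\dot C$. The countable set $C\cap N$ is not cofinal in $C$. So there are $z\in D$ and a condition $q\supseteq p$ which forces that $z\in\dot C$ and that $z$ is above all elements of $\dot C\cap N$.

The condition $q_0=q\rest(N\cap\nu)$ is in $N$ and extends $p$. Since it forces that $\dot C\notin W$, there are $a\in D$ and $q_1,q_2\supseteq q_0$ such that $q_1$ forces $a\in\dot C$ and $q_2$ forces $a\notin\dot C$. By elementarity we can take $a,q_1,q_2\in N$. Then the domains of $q_1$ and $q_2$ are subsets of $N$, so both are compatible with $q$. From $q\cup q_1$ we conclude that $a<_Dz$, and from $q\cup q_2$ that $z<_Da$. This is a contradiction.
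$\eop_{\ref{cuts}}$
\end{proof}

The second fact uses the argument by which Baumgartner \cite{Baumgartner} bounded almost disjoint families in ccc extensions.

\begin{lemma}\label{nofamily}
Suppose that $\cf(\nu)\le\mu<\nu$. In $V[G]$ there is no family of $\nu^+$ functions from $\mu^+$ to $\nu$, any two of which agree on at most $\mu$ points.
\end{lemma}

\begin{proof}
Suppose that there is such a family. Since $\cf(\nu)<\mu^+<\nu$, for each of its members $f$ there is a cardinal $\rho$ with $\mu^+\le\rho<\nu$ such that $f(\alpha)<\rho$ for unboundedly many $\alpha<\mu^+$. One $\rho$ works for $\nu^+$ members. So there are names $\dot f_i$, for $i<\rho^{++}$, and a condition $p\in G$ which forces that each $\dot f_i$ is a function on $\mu^+$ taking values below $\rho$ on an unbounded set, and that any two of them agree only on a bounded set.

We work in $V$. By the ccc, for $i<j<\rho^{++}$ there is $\gamma(i,j)<\mu^+$ such that $p$ forces $\dot f_i(\alpha)\ne\dot f_j(\alpha)$ for all $\alpha\ge\gamma(i,j)$. By GCH and the Erd\H os--Rado theorem, there is $H\subseteq\rho^{++}$ of size $\rho^+$ on whose pairs $\gamma$ has a constant value $\gamma^\ast$.

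Back in $V[G]$, for each $i\in H$ choose $\alpha_i\ge\gamma^\ast$ with $f_i(\alpha_i)<\rho$. The pairs $(\alpha_i,f_i(\alpha_i))$ are distinct, by the choice of $\gamma^\ast$. So we have an injection of $H$ into $\mu^+\times\rho$, although $\rho^+$ is still a cardinal.
$\eop_{\ref{nofamily}}$
\end{proof}

\section{Independence of the transfer}\label{results}

\begin{theorem}\label{main}
The following hold in the model $V[G]$ of Convention \ref{model}.

{\noindent (1)} For every $d\ge1$, if $\varphi_d$ has a $(\lambda,\mu)$-model then $\lambda\le\ded(\mu)$.

{\noindent (2)} Let $S$ be a gap sequence which is superpolynomial and at most exponential. Then for all infinite $\mu\le\lambda$,
\[
S\to(\lambda,\mu)\iff\lambda\le\ded(\mu).
\]
In particular, $S\not\to(2^\mu,\mu)$ whenever $\cf(\nu)\le\mu<\nu$.
\end{theorem}

\begin{proof}
By (\ref{powers}) and Lemma \ref{cuts}, we have $\ded(\mu)=\nu$ for $\mu<\nu$ and $\ded(\mu)=\mu^+$ for $\mu\ge\nu$. So $\ded(\mu)<2^\mu$ exactly when $\cf(\nu)\le\mu<\nu$.

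\smallskip

{\noindent (1)} Suppose that $\varphi_d$ has a $(\lambda,\mu)$-model with $\lambda>\ded(\mu)$. By Corollary \ref{spectrum}(2) we have $\lambda\le2^\mu$. Hence $\cf(\nu)\le\mu<\nu$, $\ded(\mu)=\nu$ and $\lambda=\nu^+$. The functions given by Corollary \ref{spectrum}(2) now contradict Lemma \ref{nofamily}.

\smallskip

{\noindent (2)} Let $d$ witness that $S$ is at most exponential. By Corollary \ref{spectrum}(1), $\varphi_d$ has an $(n_i,m_i)$-model for every $i$. So the implication from left to right follows from (1).

For the converse, let $\theta$ be the least cardinal with $2^\theta>\mu$, so that $2^{<\theta}\le\mu$. If $\mu<\nu$ then $\theta=\aleph_0$ and $2^\theta=\nu$. If $\mu\ge\nu$ then $2^\theta=\mu^+$. In both cases $2^\theta=\ded(\mu)$, and Theorem \ref{positive} applies.
$\eop_{\ref{main}}$
\end{proof}

\begin{corollary}\label{independence}
If ZFC is consistent, then it neither proves nor refutes that
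\[
\langle(2^m,m):\,2\le m<\omega\rangle\to(2^\mu,\mu)
\]
holds for every infinite $\mu$. The same is true of the single instance $\mu=\aleph_1$.
\end{corollary}

\begin{proof}
Under GCH we have $2^{<\mu}=\mu$ for every $\mu$, so all instances hold by Theorem \ref{positive}. Now let $\nu=\aleph_{\omega_1}$. The sentence $\varphi_1$ has a $(2^m,m)$-model for every $m\ge2$, and by Theorem \ref{main} it has no $(2^{\aleph_1},\aleph_1)$-model in $V[G]$.
$\eop_{\ref{independence}}$
\end{proof}

By Theorem \ref{positive} the instance $\mu=\aleph_0$ is a theorem of ZFC. No other cardinal is protected in this way: given any uncountable $\mu$ in $V$, the transfer fails at $\mu$ in $V[G]$ for $\nu=\mu^{+\omega_1}$.

\subsection{Initial segments of models of arithmetic}
For an element $a$ of a model of Peano arithmetic, let $\|a\|$ be the cardinality of its set of predecessors. Binary expansions show that $\|2^a\|\le2^{\|a\|}$. By \cite{ParisMills}, this bound can be attained when $\|a\|=\aleph_0$. For uncountable $\|a\|$ there is a further restriction.

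\begin{corollary}\label{arithmetic}
Let $a$ be a nonstandard element of a model of Peano arithmetic, and let $\mu=\|a\|$ and $\lambda=\|2^a\|$.

{\noindent (1)} (ZFC) If $\mu<\lambda$, then there are $\lambda$ functions from $\mu^+$ to $\ded(\mu)$, any two of which agree on at most $\mu$ points.

{\noindent (2)} In $V[G]$ we always have $\lambda\le\ded(\mu)$. In particular, if $\nu=\aleph_{\omega_1}$ and $\mu=\aleph_1$, then $\lambda\le2^{\aleph_0}<2^{\aleph_1}$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{finitesystems} uses only the counting of finite sets and elementary inequalities, so it can be carried out in Peano arithmetic. Apply the theorem inside the model with $h=a$, $X=[0,2^a)$ and $K=[0,a)^5$. Seen from outside, the resulting orders and functions form a separating system. Together with $U=[0,a)$ and the relation $E$ given by binary expansions, they make $X$ into a $(\lambda,\mu)$-model of $\varphi_1$. Now use Corollary \ref{spectrum}(2) and Theorem \ref{main}(1).
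$\eop_{\ref{arithmetic}}$
\end{proof}

\section{Concluding remarks}\label{fin}
The power set operation on finite sets does not provably transfer to the power set operation on infinite sets. In the models considered here, its infinite counterpart is the passage from a linear order to its set of cuts. An exponential gap then gives nothing which is not already given by the slowest superpolynomial one.

We have not shown that this description holds in every model of ZFC. The necessary condition of Theorem \ref{zfcbound} leaves room above $\ded(\mu)$ when there are large families of eventually different functions on $\mu^+$.

\begin{question}
Does ZFC prove that $\langle(2^m,m):\,2\le m<\omega\rangle\to(\lambda,\mu)$ implies $\lambda\le\ded(\mu)$?
\end{question}

Nor have we dealt with gaps which are more than exponential but bounded by a fixed tower. Iterating our argument does not settle them, since in $V[G]$ with $\nu=\aleph_{\omega_1}$ we have $\ded(\ded(\aleph_1))=2^{\aleph_1}$. More generally, Chernikov and Shelah \cite{ChSh} proved in ZFC that four applications of $\ded$ to $\mu$ always reach $2^\mu$.

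\begin{question}
Does ZFC prove that $\langle(2^{2^m},m):\,2\le m<\omega\rangle\to(2^\mu,\mu)$ for every infinite $\mu$? If not, does some tower of fixed height suffice?
\end{question}

\end{document}
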